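\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\BR}{BP\mathbb R}
\newcommand{\J}{\overline{BP}}
\newcommand{\bu}{\mathrm{bu}}

\begin{document}

\title{A square-root lower bound for the Adams--Novikov vanishing curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The nilpotence theorem implies that the Adams--Novikov filtration of a nonzero element in the $N$-th homotopy group of a connective spectrum is $o(N)$, uniformly in the spectrum. The optimal bound is expected to be of order $\sqrt N$. We prove the lower half of this prediction at every fixed prime. It follows that the exponent in the nilpotence theorem grows at least linearly with the degree. We also prove a Borsuk--Ulam theorem with a polynomial rate for dihedral $2$-groups. For the dihedral group of order eight the rate is again a square root.
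\end{abstract}

\maketitle

\section{Introduction}

The Adams--Novikov filtration of a stable homotopy class measures how far the class is from being detected by complex cobordism. It is the largest number of maps, each invisible to that theory, into which the class can be factored. For a prime $p$, let $f_p(N)$ be the largest filtration of a nonzero element of $\pi_iX$, where $i\le N$ and $X$ ranges over all connective $p$-local spectra. Hopkins and Smith observed that the nilpotence theorem \cite{DHS} implies $f_p(N)=o(N)$. For an account of this vanishing curve see \cite{Ho} and \cite[Appendix B]{BHS}.

The curve is an ingredient in several quantitative results, such as the bounds on Adams filtration used in the classification of highly connected manifolds \cite{BHS} and the bounds on torsion in the stable stems in \cite{Bu}. The related theory of vanishing lines is developed in \cite{HPS}. The rate of growth of $f_p$ is unknown, and it is expected to be that of $\sqrt N$.

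Evidence for this rate comes from letting the prime vary. For $p$ odd, the element $\beta_1$ of the sphere has degree $2p^2-2p-2$ and filtration $2$, and the calculation of Hopkins and Miller shows that $\beta_1^{(p-1)^2}\ne0$, see \cite{Na}. This gives one point of the expected size for each prime, but says nothing about the growth at a given prime. To our knowledge, no lower bound for $f_p(N)$ by a positive power of $N$ has been published for any fixed $p$.

Our aim is to prove the expected lower bound. We show that
$$f_p(N)\ \ge\ 2\left\lfloor\sqrt{\frac{N}{2p^2(p+1)}}\right\rfloor$$
for every prime $p$ and every $N\ge 0$. The bound is attained or exceeded on finite complexes with cells in even dimensions only. As consequences, the exponent in the nilpotence theorem is at least linear in the degree, and a vanishing line of slope $\varepsilon$ valid for all connective spectra has intercept at least of order $1/\varepsilon$.

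We do not prove the matching upper bound, which remains open. Also, $f_p$ is the uniform curve, taken over all connective spectra. Our elements live in spectra with many cells, and we do not produce elements of $\pi_*S$ of comparable filtration.

The elements are the powers of a class $\beta$ in Ravenel's spectrum $T(n-1)$. The class is not new. It is the analogue of $\beta_1$ that appears in Ravenel's method of infinite descent \cite{Ra} and in the proof of the nilpotence theorem \cite{DHS}. Our contribution is a lower bound for its order of nilpotence. We map $T(n-1)$ to a spectrum $M$, a close relative of the spectra $y(n)$ of Mahowald, Ravenel and Shick \cite{MRS}, whose $E_2$-term has long gaps. A sparseness argument of the classical kind then shows that the first $\lfloor p^n/(p+1)\rfloor$ powers of $\beta$ cannot be hit by a differential.

The square root also occurs in a question about equivariant maps. For a finite $p$-group $G$, Bartsch \cite{Ba} proved that if there is a $G$-map $S(V)\to S(W)$ between the spheres of representations without fixed vectors, then $\dim W$ tends to infinity with $\dim V$. His proof uses the Segal conjecture and gives no rate. We prove that for the dihedral group of order $2^{r+1}$
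$$\dim W\ \ge\ \tfrac14(\dim V)^{1/r}.$$
We use Euler classes in Real cobordism, as Kitchloo and Wilson did for immersions of projective spaces \cite{KW}. For $r=2$ these detect powers of an Euler class of positive Adams--Novikov filtration.

The paper has five further sections. Section 2 defines the vanishing curve and states the facts about Ravenel's spectra that we need. Section 3 introduces the class $\beta$ and a homomorphism that detects its powers on the $E_2$-term. In Section 4 we construct the spectrum $M$ and locate the gaps. Section 5 contains the lower bound and its consequences. Section 6, which is independent of the others, treats dihedral groups.

\section{Recollections on the Adams--Novikov spectral sequence}

\subsection{The vanishing curve}
In Sections 2 to 5 we fix a prime $p$ and localize all spectra at $p$. A spectrum is \emph{connective} if its homotopy groups vanish in negative degrees.

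Let $\J$ be the fibre of the unit $S\to BP$. An element of $\pi_iX$ has \emph{filtration at least $s$} if it lies in the image of $\pi_i(\J^{\wedge s}\wedge X)\to\pi_iX$.

\begin{definition}
The \emph{vanishing curve} $f_p(N)$ is the supremum of the integers $s$ for which there are a connective spectrum $X$, an integer $i\le N$ and a nonzero element of $\pi_iX$ of filtration at least $s$.
\end{definition}

Up to a shift by one in the argument and in the value, this is the function $f_{BP}$ of \cite[Appendix B]{BHS}.

We write
$$BP_*=\Z_{(p)}[v_1,v_2,\ldots],\qquad \Gamma=BP_*BP=BP_*[t_1,t_2,\ldots],$$
where $|v_i|=|t_i|=2(p^i-1)$. The ideals $I_n=(p,v_1,\ldots,v_{n-1})$ are invariant, and $\eta_R(v_n)\equiv v_n$ modulo $I_n$. Modulo $I_\infty=\bigcup I_n$ the coproduct is
\begin{equation}\label{coprod}
\Delta(t_k)=\sum_{i=0}^k t_i\otimes t_{k-i}^{p^i},\qquad t_0=1.
\end{equation}

For a connective spectrum $X$, the Adams--Novikov spectral sequence has
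$$E_2^{s,t}(X)=\Ext^{s,t}_\Gamma(BP_*,BP_*X),\qquad d_r\colon E_r^{s,t}\to E_r^{s+r,t+r-1}.$$
It converges to $\pi_{t-s}X$ with the filtration above. It is natural in $X$, and multiplicative if $X$ is a ring spectrum. Our reference for all of this is \cite[Chapters 2 and 4]{Ra}.

\subsection{The spectra $X(m)$ and $T(n-1)$}\label{facts}
Fix $n\ge1$ and put
$$q=p^n,\qquad D=BP_*[t_1,\ldots,t_{n-1}],\qquad \Gamma(n)=\Gamma/(t_1,\ldots,t_{n-1}).$$
Then $D$ is a subcomodule algebra of $\Gamma$, and $\Gamma(n)$ is a Hopf algebroid over $BP_*$. We will use the following results.

\begin{enumerate}
\item The Thom spectrum $X(m)$ of the double loop map $\Omega SU(m)\to\Omega SU\simeq BU$ is an $\mathbb E_2$-ring spectrum. The ring map $X(m)\to MU$ is an isomorphism on $\pi_i$ for $i\le 2m-2$. It identifies $BP_*X(m)$ with the subalgebra $BP_*[b_1,\ldots,b_{m-1}]$ of $BP_*MU=BP_*[b_1,b_2,\ldots]$, where $|b_i|=2i$. See \cite[\S1]{DHS} and \cite[\S6.5]{Ra}.

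\item There is a connective, homotopy associative and commutative ring spectrum $T=T(n-1)$ with $BP_*T=D$. If $p^{n-1}\le m<p^n$, then $X(m)$ is a wedge of suspensions of $T$ \cite[Theorem 6.5.1]{Ra}. In particular there is a map $T\to X(m)$ that is an isomorphism on $\pi_0$.

\item For a $\Gamma$-comodule $C$, the projections $\Gamma\to\Gamma(n)$ and $D\to BP_*$ induce an isomorphism
$$\Ext_\Gamma(BP_*,D\otimes_{BP_*}C)\cong\Ext_{\Gamma(n)}(BP_*,C).$$
This is the change of rings theorem \cite[A1.3.12 and \S7.1]{Ra}. We use it for $C=BP_*$ and $C=BP_*/I_n$.
\end{enumerate}

\section{A class of filtration two}

\subsection{The class on the $E_2$-term}
By (3), the groups $E_2(T)$ are computed by the reduced cobar complex of $\Gamma(n)$. This complex is free over $BP_*$. The element $t_n$ is primitive in $\Gamma(n)$, since the augmentation ideal vanishes in lower degrees. Consider the cochain
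$$\sum_{0<i<p}\frac1p\binom pi\,t_n^i\otimes t_n^{p-i}.$$
Its product with $p$ is, up to sign, the coboundary of $t_n^p$. The complex is torsion free, so this cochain is a cocycle. We denote its class by
$$b\in E_2^{2,\,2p(q-1)}(T).$$

Let $\Lambda=\F_p[t]/(t^p)$, with $t$ primitive of degree $2(q-1)$. Define a ring map $\pi\colon\Gamma\to\Lambda$ by sending $t_n$ to $t$, and all the $v_i$ and all other $t_i$ to zero. By \eqref{coprod} it is a map of Hopf algebroids $(BP_*,\Gamma)\to(\F_p,\Lambda)$. Indeed, the only term that needs checking is $t_n\otimes t_n^{q}$ in $\Delta(t_{2n})$, and it goes to zero because $q\ge p$.

Let $C$ be one of the comodules $D$ or $D/I_nD$. Let $\epsilon\colon C\to\F_p$ be reduction modulo $p$ in degree zero, and zero in positive degrees. The map $\pi$ kills the elements of positive degree of $D$, and $\Delta(D)\subset D\otimes_{BP_*}D$. So $\epsilon$ is compatible with the coactions, and $(\pi,\epsilon)$ induces a homomorphism
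$$\theta_C\colon\Ext_\Gamma(BP_*,C)\to\Ext_\Lambda(\F_p,\F_p).$$

\begin{prop}\label{detect}
Let $\phi\colon D\to D/I_nD$ be a map of graded comodules that is nonzero in degree zero. Then $\phi_*(b^j)\ne0$ for all $j\ge1$.
\end{prop}

\begin{proof}
The map $\theta_D$ is multiplicative. It is the change of rings isomorphism followed by the map induced by $\Gamma(n)\to\Lambda$. Hence $\theta_D(b)$ is the class of
$$\sum_{0<i<p}\frac1p\binom pi\,t^i\otimes t^{p-i}.$$
For $p$ odd this is the polynomial generator of $\Ext_\Lambda(\F_p,\F_p)$. For $p=2$ it is the square of the polynomial generator. In both cases $\theta_D(b^j)\ne0$.

Since $\epsilon\phi$ is a nonzero multiple of $\epsilon$, the composite $\theta_{D/I_nD}\,\phi_*$ is a nonzero multiple of $\theta_D$. Thus $\phi_*(b^j)\neq 0$.
\end{proof}

\subsection{The homotopy class}

\begin{prop}\label{cycle}
The class $b$ is a permanent cycle. It represents an element $\beta\in\pi_{2p(q-1)-2}T$ of filtration at least $2$.
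\end{prop}

\begin{proof}
All degrees in the cobar complex of $\Gamma(n)$ are divisible by $2(p-1)$. Therefore $d_r=0$ unless $r\ge 2p-1$. The augmentation ideal of $\Gamma(n)$ starts in degree $2(q-1)$, so $E_2^{s,t}(T)=0$ for $t<2(q-1)s$.

The class $d_r(b)$ has $s=r+2$ and $t=2p(q-1)+r-1$. For $r\ge2p-1$ we have $r+2-p\ge (r+3)/2$, and so
$$2(q-1)s-t=2(q-1)(r+2-p)-(r-1)\ge (r+3)-(r-1)>0.$$
Thus $d_r(b)$ lies in a trivial group.
\end{proof}

By multiplicativity, $\beta^j$ has filtration at least $2j$ and is represented by $b^j$. The question is whether $b^j$ is a boundary. The cobar complex of $\Gamma(n)$ has many possible sources for such a differential, because the coefficients $v_1,\ldots,v_{n-1}$ have small degree. In the next section we remove them.

\section{A spectrum with a sparse $E_2$-term}

\subsection{Construction}

\begin{prop}\label{module}
There are a connective spectrum $M$ with $BP_*M\cong D/I_nD$ as a comodule, and a map $T\to M$ that is nonzero on $BP_0$.
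\end{prop}

\begin{proof}
Let $R=X(q-1)$. Choose polynomial generators $y_i\in\pi_{2i}MU$ such that $y_{p^k-1}$ is the image of $v_k$ under Quillen's ring map $BP\to MU$. Put $y_0=p$, and let $h$ be the $BP$-Hurewicz homomorphism. Call an index $i\ge1$ \emph{ordinary} if it is not of the form $p^k-1$.

The monomials in the ordinary $y_i$ split $MU$ into suspensions of $BP$. Hence
$$BP_*MU=BP_*[t_1,t_2,\ldots]\,[\,h(y_i): i\text{ ordinary}\,].$$
By (1) of \S\ref{facts}, $BP_*R$ is the $BP_*$-subalgebra generated by the elements of degree at most $2(q-2)$. Therefore
$$BP_*R=D[\,h(y_i): i\text{ ordinary},\ i\le q-2\,].$$
Also by (1), the elements $y_0,\ldots,y_{q-2}$ lift uniquely to $\pi_*R$.

For an ordinary $i$, the element $h(y_i)$ is one of the displayed variables. For $i=p^k-1$ it is $\eta_R(v_k)$. This is congruent to $v_k$ modulo $I_k$, and $I_k$ is generated by $p,\eta_R(v_1),\ldots,\eta_R(v_{k-1})$. It follows that $h(y_0),\ldots,h(y_{q-2})$ is a regular sequence in $BP_*R$, and that the inclusion of $D$ identifies the quotient with $D/I_nD$.

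Since $R$ is an $\mathbb E_2$-ring, its left modules form a monoidal category with unit $R$ \cite[\S5.1.4]{Lu}. So multiplication by an element of $\pi_*R$ on an $R$-module is a map of $R$-modules. Put $M_{-1}=R$, and define $R$-modules $M_i$ by the cofibre sequences
$$\Sigma^{2i}M_{i-1}\xrightarrow{\ y_i\ }M_{i-1}\longrightarrow M_i,\qquad 0\le i\le q-2.$$
On $BP$-homology the first map is multiplication by $h(y_i)$. By regularity and induction, the map $R\to M_i$ induces an isomorphism of comodules
$$BP_*R/(h(y_0),\ldots,h(y_i))\cong BP_*M_i.$$
Take $M=M_{q-2}$. The required map is the composite $T\to R\to M$, where the first map is given by (2) of \S\ref{facts}.
\end{proof}

\subsection{Gaps}

\begin{lemma}\label{gap}
Let $A\ge1$ be an integer. Then $E_2^{s,t}(M)=0$ for all $s$ whenever
$$2(A-1)q<t<2A(q-1).$$
\end{lemma}

\begin{proof}
By change of rings, $E_2(M)$ is the cohomology of the cobar complex of $\Gamma(n)$ with coefficients in $BP_*/I_n$. As an $\F_p$-vector space, this complex is spanned by tensor products of monomials in the $v_i$ and $t_i$ with $i\ge n$.

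Each of these variables has degree $2(qa-1)$, where $a=p^{i-n}$ is a positive integer. So a product of $B$ variables has degree $t=2(qA'-B)$ for some integer $A'\ge B$. In particular
$$2A'(q-1)\le t\le 2A'q.$$
If $t<2A(q-1)$, the first inequality gives $A'\le A-1$. The second then gives $t\le2(A-1)q$.
\end{proof}

\begin{remark}
The gap below $2A(q-1)$ has length $2(q-A)$, so it disappears once $A$ reaches $q$. The class $b^j$ has internal degree $2A(q-1)$ with $A=pj$. It therefore sits at the upper end of a gap when $pj<q$.
\end{remark}

\section{The vanishing curve}

\subsection{Powers of $\beta$}

\begin{theorem}\label{powers}
Let $n\ge1$ and $q=p^n$. For every integer $j$ with $1\le j\le q/(p+1)$, the element
$$\beta^j\in\pi_{j(2p(q-1)-2)}\,T(n-1)$$
is nonzero and has Adams--Novikov filtration exactly $2j$.
\end{theorem}

\begin{proof}
Let $c$ be the image of $b^j$ in $E_2^{2j,\,2pj(q-1)}(M)$ under the map of Proposition \ref{module}. By Proposition \ref{cycle}, it is a permanent cycle that represents the image of $\beta^j$. By Proposition \ref{detect}, it is nonzero.

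A differential hitting $c$ would have its source in $E_r^{2j-r,\,t}(M)$, where $2\le r\le 2j$ and
$$t=2pj(q-1)-(r-1).$$
We have $t<2pj(q-1)$. Since $(p+1)j\le q$, we also have
$$t\ \ge\ 2pjq-2(p+1)j+1\ >\ 2(pj-1)q.$$
By Lemma \ref{gap} with $A=pj$, the source is zero. Hence $c$ is nonzero in $E_\infty(M)$.

It follows that the image of $\beta^j$ in $\pi_*M$ does not have filtration greater than $2j$, and in particular it is not zero. Maps of spectra do not lower filtration, so the same holds for $\beta^j$.
\end{proof}

\begin{example}
\begin{enumerate}
\item For $p=2$ and $n=4$, the class $\beta\in\pi_{58}T(3)$ satisfies $\beta^5\ne0$. This is an element of degree $290$ and filtration $10$.
\item For $p=3$ and $n=3$, the class $\beta\in\pi_{154}T(2)$ satisfies $\beta^6\ne0$. This is an element of degree $924$ and filtration $12$.
\end{enumerate}
\end{example}

\subsection{The lower bound}
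Put $\kappa=2p^2(p+1)$.

\begin{theorem}\label{main}
For every $j\ge1$ there are a connective finite $p$-local complex $Y$, with cells in even dimensions only, and a nonzero element of $\pi_*Y$ of degree less than $\kappa j^2$ and filtration at least $2j$. Consequently, for all $N\ge 0$,
$$f_p(N)\ge 2\lfloor\sqrt{N/\kappa}\rfloor.$$
\end{theorem}

\begin{proof}
Let $q=p^n$ be the least power of $p$ with $q\ge(p+1)j$. Then $q<p(p+1)j$. By Theorem \ref{powers}, the element $\beta^j$ is nonzero. Its degree is less than $2pqj<\kappa j^2$.

The homology of $T$ is free, even and of finite type. So $T$ is the union of finite $p$-local complexes $Y$ with even cells. A lift of $\beta^j$ to $\J^{\wedge 2j}\wedge T$ comes from $\J^{\wedge 2j}\wedge Y$ for one of these. Its image in $\pi_*Y$ has filtration at least $2j$, and it is nonzero because it maps to $\beta^j$.

For the last statement take $j=\lfloor\sqrt{N/\kappa}\rfloor$. If this is zero there is nothing to prove.
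\end{proof}

\begin{corollary}
Suppose that $\varepsilon>0$, and that every nonzero element of $\pi_iX$, for every $i$ and every connective $X$, has filtration at most $\varepsilon i+c$. Then $c\ge\lfloor 1/(\kappa\varepsilon)\rfloor$.
\end{corollary}

\begin{proof}
The unit of the sphere gives $c\ge0$. Let $j=\lfloor 1/(\kappa\varepsilon)\rfloor$ and suppose $j\ge1$. Theorem \ref{main} gives $2j\le\varepsilon\kappa j^2+c\le j+c$.
\end{proof}

\begin{corollary}\label{exponent}
For arbitrarily large $d$ there are a connective ring spectrum $R$ and an element $x\in\pi_dR$ with trivial $BP$-Hurewicz image, such that $x^j\ne0$ for all $j\le d/(2p(p+1))$.
\end{corollary}

\begin{proof}
Take $R=T(n-1)$ and $x=\beta$. Its Hurewicz image is trivial because it has positive filtration. Its degree $d$ is less than $2pq$, so Theorem \ref{powers} applies.
\end{proof}

\begin{remark}
If the expected upper bound $f_p(N)\le C\sqrt N$ holds, then Corollary \ref{exponent} has the correct order. Indeed, let $x$ have degree $d\ge1$ and trivial Hurewicz image. Then $x^j$ has degree $jd$ and filtration at least $j$, so it would vanish for $j>C^2d$.
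\end{remark}

Theorem \ref{main} can be read as a statement about the Adams--Novikov tower of the sphere.

\begin{corollary}\label{tower}
The composite $\J^{\wedge s}\to S\to\tau_{\le N}S$ is essential for all $s\le2\lfloor\sqrt{N/\kappa}\rfloor$.
\end{corollary}

\begin{proof}
Suppose that it is null, and let $X$ be connective. Then the composite
$$\J^{\wedge s}\wedge X\to X\to\tau_{\le N}S\wedge X$$
is null. The second map is injective on $\pi_i$ for $i\le N$. So no nonzero element of $\pi_iX$ with $i\le N$ has filtration at least $s$, which contradicts Theorem \ref{main}.
\end{proof}

\begin{remark}
The map in Corollary \ref{tower} could be essential and still be zero on homotopy groups. Likewise, an element of high filtration in a complex $Y$ may lose filtration when it is lifted to a skeleton. This is why our argument gives no lower bound for the filtration of elements of $\pi_*S$.
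\end{remark}

\section{Borsuk--Ulam functions of dihedral groups}

\subsection{Dihedral groups}
For an orthogonal representation $V$ we write $S(V)$ for its unit sphere.

\begin{definition}[\cite{Ba}]
The \emph{Borsuk--Ulam function} $\bu_G(d)$ of a nontrivial finite group $G$ is the least dimension of a representation $W$ with $W^G=0$ for which there is a $G$-map $S(V)\to S(W)$, for some $V$ with $V^G=0$ and $\dim V\ge d$.
\end{definition}

Let $r\ge2$, and let $\mu$ be the group of $2^r$-th roots of unity. Let $G_r=\mu\rtimes\langle c\rangle$ be the dihedral group of order $2^{r+1}$, where $c$ is complex conjugation. We will use the following representations.
\begin{enumerate}
\item The \emph{sign representation} $\sigma$, on which $\mu$ acts trivially and $c$ acts by $-1$.
\item The plane $\C_j$, on which $\zeta\in\mu$ acts by multiplication by $\zeta^j$ and $c$ acts by conjugation.
\end{enumerate}
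The nontrivial irreducible representations of $G_r$ are $\sigma$, the real and imaginary axes of $\C_{2^{r-1}}$, and the planes $\C_j$ with $0<j<2^{r-1}$.

\subsection{Real Euler classes}
Let $\BR$ be the Real Brown--Peterson spectrum at the prime $2$. It is a ring spectrum equivariant for $\langle c\rangle$, and $\BR^\star$ denotes its $RO(\langle c\rangle)$-graded cohomology. We need two results about it.

\begin{enumerate}
\item Real vector bundles, in the sense of Atiyah, have multiplicative Thom classes in $\BR$. Let $H$ be the hyperplane bundle on $\C P^{l-1}$, with complex conjugation, and let $x$ be its Euler class. Then
$$\BR^\star(\C P^{l-1})=\BR^\star[x]/(x^l).$$
The Euler class of $H^{\otimes j}$ is the $j$-series $[j](x)$ of the universal $2$-typical formal group law, with generators $\bar v_i$ in place of $v_i$. See \cite{Ar} and \cite[\S2]{HK}.

\item The coefficient ring $\BR^\star$ is a subring of
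$$\Z_{(2)}[a,u^{\pm1},\bar v_1,\bar v_2,\ldots]\big/\big(2a,\ a^{2^{i+1}-1}\bar v_i\ \ (i\ge1)\big)$$
that contains $a$ and all the $\bar v_i$. Here $a$ is the Euler class of $\sigma$. This is due to Hu and Kriz \cite[Theorem 4.11]{HK}; see also \cite[\S4]{GM}.
\end{enumerate}

By (2), for each $m\ge1$ there is a ring homomorphism
$$\rho_m\colon\BR^\star\to Q_m=\F_2[a,u^{\pm1},v]/(a^{2^{m+1}-1})$$
that sends $a$ to $a$, sends $\bar v_m$ to $v$, and kills the other $\bar v_i$.

Over $Q_m$ the $2$-series starts with $vx^{2^m}$, and the $j$-series for odd $j$ starts with $x$. Let $\nu$ denote the $2$-adic valuation. It follows that for every integer $j\neq0$
\begin{equation}\label{series}
\rho_m[j](x)=(\text{a power of }v)\cdot x^{2^{m\nu(j)}}+\text{higher terms}.
\end{equation}

\begin{prop}\label{faithful}
Let $W$ be a representation of $G_r$ of dimension $k\ge1$ without nonzero fixed vectors. If there is a $G_r$-map $S(l\C_1)\to S(W)$, then $l\le k(2k)^{r-1}$.
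\end{prop}

\begin{proof}
We may assume $l\ge1$. The representation $W$ embeds in
$$W'=k\sigma\oplus\C_{j_1}\oplus\cdots\oplus\C_{j_g},$$
where $g\le k$ and $0<j_i\le2^{r-1}$. So we have a $G_r$-map $S(l\C_1)\to S(W')$.

The group $\mu$ acts freely on $S(l\C_1)$. The quotient $Y=S(l\C_1)/\mu$, with the action of $c$, is the circle bundle of the Real line bundle $H^{\otimes(-2^r)}$ over $\C P^{l-1}$. The vector bundle over $Y$ associated with $\C_j$ is the pullback of $H^{\otimes j}$. The one associated with $\sigma$ is $Y\times\sigma$.

Our map is an equivariant section without zeros of the bundle associated with $W'$. Hence the Euler class of this bundle vanishes on $Y$. By the Gysin sequence of $Y\to\C P^{l-1}$,
\begin{equation}\label{relation}
a^k\,[j_1](x)\cdots[j_g](x)\ \in\ \big([-2^r](x)\big)\qquad\text{in }\ \BR^\star[x]/(x^l).
\end{equation}

Choose $m$ with $k<2^m\le2k$, and apply $\rho_m$. By \eqref{series}, the left side of \eqref{relation} starts with $a^kv^ex^d$ for some $e\ge0$, where
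$$d=\sum_{i=1}^g2^{m\nu(j_i)}\le k\,2^{m(r-1)}<2^{mr}.$$
The coefficient $a^kv^e$ is nonzero in $Q_m$, because $k<2^{m+1}-1$. On the other hand, $\rho_m[-2^r](x)$ is divisible by $x^{2^{mr}}$. So \eqref{relation} is possible only if $x^d=0$, that is, if $l\le d$. Therefore $l\le k\,2^{m(r-1)}\le k(2k)^{r-1}$.
\end{proof}

\subsection{The polynomial bound}

\begin{theorem}\label{BU}
Let $V$ and $W$ be representations of $G_r$ without nonzero fixed vectors. If there is a $G_r$-map $S(V)\to S(W)$, then $\dim V\le(4\dim W)^r$. In particular
$$\bu_{G_r}(d)\ge\tfrac14\,d^{1/r}.$$
\end{theorem}

\begin{proof}
Put $k=\dim W$. Let $U$ be an irreducible representation that occurs in $V$ with multiplicity $l\ge1$, and let $K$ be its kernel. The given map restricts to a $G_r/K$-map $S(lU)\to S(W^K)$. In particular $W^K\ne0$, and $G_r/K$ fixes no nonzero vector of $W^K$.

If $U$ is a line, then $G_r/K$ has order two and acts antipodally on both spheres. The classical Borsuk--Ulam theorem gives $l\le k$.

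If $U=\C_j$ with $0<j<2^{r-1}$, then $G_r/K$ is the group $G_{r-\nu(j)}$, and $U$ is its representation $\C_1$. Proposition \ref{faithful} gives $l\le k(2k)^{r-1}$.

The dimensions of the nontrivial irreducible representations add up to $2^r+1$. Thus
$$\dim V\le(2^r+1)\,k(2k)^{r-1}\le(4k)^r.\qedhere$$
\end{proof}

\begin{remark}
For the dihedral group of order eight we obtain $\bu_{G_2}(d)\ge\frac14\sqrt d$. The representation $U=\sigma\oplus\C_2$ is the restriction of the representation $\mathfrak{su}(2)$ of $U(2)$ along $G_2\subset O(2)\subset U(2)$. Its stable Euler class is therefore pulled back from a map $BU(2)^{-\mathfrak{su}(2)}\to S$. The source of this map has cells only in odd dimensions, so the map is trivial in complex cobordism.

Hence the $k$-th power of the Euler class of $U$ has Adams--Novikov filtration at least $k$. The proof of Proposition \ref{faithful} detects this power on a sphere whose dimension is of order $k^2$. This is the same relation between filtration and dimension as in Theorem \ref{main}.
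\end{remark}

\end{document}
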